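# The Decidability Border of Strategy Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that satisfiability for conjunctive-goal Strategy Logic, with arbitrary quantifier alternation and arbitrary positive nesting, is 2EXPTIME-complete, and that this logic has the finite model property. In contrast, allowing a disjunction of just two next-time goals makes satisfiability computably isomorphic to true second-order arithmetic. These results give a dichotomy: every choice of positive connectives for combining goals yields one of these two complexities. We also prove that the ∃\*∀\* fragment with arbitrary connectives is decidable. This settles decidability for every combination of goal connectives and alternation class.

## 1. Introduction

### 1.1 The logic

We use the standard semantics of Strategy Logic [6, 14].

A *concurrent game structure* (CGS) has a finite nonempty set $Ag$ of agents and at most countable nonempty sets $Ac$ of actions and $St$ of states. It has an initial state $s_0$, a transition function $tr:St\times Ac^{Ag}\to St$, and a labelling of states by sets of propositions. Elements of $Ac^{Ag}$ are *decisions*. A *history* is a nonempty finite sequence of states connected by transitions, and a *path* is an infinite one. A *strategy from $s$* maps the histories starting at $s$ to actions.

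Let $\mathcal F$ be a nonempty decidable set of positive Boolean formulas, that is, formulas built from variables with $\wedge$ and $\vee$. The sentences $\varphi$ of $\mathrm{SL}[\mathcal F]$ are given by

$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid Q_1x_1\dots Q_mx_m\,f(\flat_1\psi_1,\dots,\flat_n\psi_n),$$

$$\psi::=\varphi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi\mid\psi\,\mathsf R\,\psi .$$

Here $f\in\mathcal F$, each $Q_j$ is $\exists$ or $\forall$, and each *binding* $\flat_i$ maps $Ag$ to $\{x_1,\dots,x_m\}$. Sentences of the last form are *principal*, and the expressions $\flat_i\psi_i$ are their *goals*. We allow vacuous quantifiers, which can always be deleted.

At a state $s$, the quantifiers range over strategies from $s$. A goal $\flat\psi$ is true if $\psi$ holds on its *play*: the path from $s$ on which each agent $a$ follows the strategy $\flat(a)$. Sentences inside $\psi$ are evaluated at the states of that path. A sentence is *satisfiable* if it holds at the initial state of some CGS. Agents and propositions are part of the input.

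Taking all positive formulas for $\mathcal F$ gives the Boolean-goal fragment SL[BG] in negation normal form. Conjunctions give SL[CG], and disjunctions give SL[DG]. A single variable gives the one-goal fragment SL[1G], which is closed under negation and contains ATL\*.

SL[CG] can also express equilibria. For LTL objectives $\psi_a$, the existence of a Nash equilibrium whose set of winners is $W$ is expressed by

$$\exists\bar x\,\forall y\Big(\bar x\bigwedge_{a\in W}\psi_a\ \wedge\bigwedge_{a\notin W}\bar x[a\mapsto y]\,\neg\psi_a\Big).$$

Here and below, a tuple with one variable per agent also denotes a binding.

### 1.2 Previous results

Satisfiability is 2EXPTIME-complete for ATL\* (Schewe [18]) and for SL[1G] (Mogavero, Murano, Perelli and Vardi [12]). Subfragments of lower complexity are studied in [2]. Satisfiability for the full logic is decidable when the number of actions is bounded in advance [9].

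Mogavero, Murano and Sauro introduced conjunctive and disjunctive goals in 2013 [13]. Acar, Benerecetti and Mogavero [1] proved decidability for the *flat* conjunctive-goal fragment, in which no quantifier occurs under a temporal operator. To our knowledge, the problem without flatness has remained open. One obstacle is that the proof for SL[1G] uses *behavioural* witnesses, whose actions depend on other strategies only along the current history. Gardy, Bouyer and Markey [8] showed that such witnesses do not suffice for SL[CG].

On the negative side, Strategy Logic is undecidable [12, 5]. Pshenitsyn [16] recently proved that satisfiability for next-time SL[BG] is computably isomorphic to true second-order arithmetic, $\mathrm{Th}_2(\mathbb N)$. That reduction uses arbitrary Boolean combinations of unboundedly many goals. The same paper asks where the border between decidable and highly undecidable fragments lies, and whether there are fragments of intermediate complexity.

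### 1.3 New results

**Theorem 1.** Satisfiability for SL[CG] is 2EXPTIME-complete. Every satisfiable sentence has a model with finitely many states and finitely many actions.

**Theorem 2.** Consider the sentences whose only temporal operator is $\mathsf X$ and in which every quantifier prefix is followed by one goal or by a disjunction of two goals. Their satisfiability problem is computably isomorphic to $\mathrm{Th}_2(\mathbb N)$.

SL[CG] is sometimes defined with negation allowed in front of principal sentences. That variant expresses two-goal disjunctions, so Theorem 2 settles its complexity too.

**Theorem 3.** Satisfiability is decidable for SL[BG] sentences in negation normal form whose quantifier prefixes all have the form $\exists^*\forall^*$. The nesting of sentences is unrestricted.

Call $\mathcal F$ *conjunctive* if each of its members is equivalent to a conjunction of variables. A prefix is $\Sigma_n$ (respectively $\Pi_n$) if it consists of $n\ge1$ alternating, possibly empty blocks, starting with $\exists$ (respectively $\forall$). The $\Sigma_n$ and $\Pi_n$ fragments restrict every prefix in this way.

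**Theorem 4 (classification).**

1. If $\mathcal F$ is conjunctive, satisfiability for $\mathrm{SL}[\mathcal F]$ is 2EXPTIME-complete. Otherwise it is computably isomorphic to $\mathrm{Th}_2(\mathbb N)$.
2. If $\mathcal F$ is not conjunctive, then among the $\Sigma_n$ and $\Pi_n$ fragments of $\mathrm{SL}[\mathcal F]$, exactly $\Sigma_1$, $\Pi_1$ and $\Sigma_2$ have decidable satisfiability.
3. If $\mathcal F$ is not conjunctive, the satisfiability problems of its $\Sigma_n$ fragments have infinitely many distinct many-one degrees, all strictly below that of $\mathrm{Th}_2(\mathbb N)$.

The main new step is Lemma 6. It shows that a conjunctive sentence can be witnessed by local choices along those paths that all its goals follow together. When goals separate, we weaken the sentence and choose new witnesses. This happens only finitely often on any path.

Several ingredients come from earlier work. Unification of bindings and finite Herbrand-like algebras come from [1, 4]. Bounding the number of simultaneous obligations by the number of agents is in the spirit of [18]. Positional determinacy is used for single goals in [8, 11]. From [16] we take the coding of sets by second moves and the use of a shared strategy to force two states to coincide.

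## 2. Tools

We use two standard facts.

* Parity games with finitely many priorities, on arbitrary arenas, are determined. Each player has one positional strategy that wins from every position in that player's winning region [7, 21]. A player who cannot move loses. A finite game with $v$ positions and $d$ priorities can be solved in time $v^{O(d)}$.
* Every ω-regular language effectively has a deterministic parity automaton. For an LTL formula of size $n$, one with $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities can be built in doubly exponential time [15, 20].

**Flattening.** Given $\varphi$, let $\Theta$ be its set of principal subsentences, and treat each $\theta\in\Theta$ also as a new proposition. In $\varphi$ and in each goal, replace the maximal principal subsentences by these propositions. Then $\varphi$ becomes a propositional formula $\hat\varphi$, and each $\theta$ becomes a sentence whose goals contain only LTL formulas. From now on, the truth of $\theta$ refers to this flattened sentence.

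Call a CGS over the extended set of propositions *honest* if $s_0$ satisfies $\hat\varphi$ and every state labelled $\theta$ satisfies $\theta$. A model of $\varphi$ becomes honest when each state is labelled with the subsentences true there. Conversely, an honest CGS satisfies $\varphi$. This follows by induction on nesting, because the new propositions occur only positively.

## 3. Conjunctive goals: proof of Theorem 1

Fix a flattened sentence $\varphi$ of SL[CG], and let $k=|Ag|$. We construct a finite game that Eve wins exactly when $\varphi$ is satisfiable.

### 3.1 Bundles

Consider $\theta=Q_1x_1\dots Q_mx_m\bigwedge_{g\in\Gamma_\theta}g$ in $\Theta$. We regard the sets $\Gamma_\theta$ as disjoint. A goal $g$ consists of an LTL formula $\psi_g$ and a binding, written as a map $b_g:Ag\to\{1,\dots,m\}$. For any set $A$, a tuple $w\in A^m$ gives the decision $w\circ b_g\in A^{Ag}$.

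The *depth* $d(g)$ is the largest $j$ in the range of $b_g$ with $Q_j=\exists$, or $0$ if there is none. Put

$$g^\forall=\forall x_{d(g)+1}\dots\forall x_m\,g,$$

and, for $\bar e\in A^{d(g)}$, put

$$\mathrm{Fit}_g(\bar e)=\{w\circ b_g: w\in A^m\text{ begins with }\bar e\}.$$

A *$\theta$-bundle* $B$ consists of:

* a set $I\subseteq\Gamma_\theta$ of goals of positive depth;
* for each $j\ge1$, an equivalence relation $\sim_j$ on $\{g\in I:d(g)\ge j\}$, with ${\sim_{j+1}}\subseteq{\sim_j}$.

Informally, $g\sim_j g'$ means that the two goals still share the variables $x_1,\dots,x_j$. Write $B'\le B$ if $I'\subseteq I$ and ${\sim'_j}\subseteq{\sim_j}$ for all $j$. This is a finite partial order. Its greatest element, the *full* bundle, contains all goals of positive depth and has all relations total.

For $g\in I$ and $1\le j\le d(g)$, the pair $z_j(g)=(j,[g]_{\sim_j})$ is a *node of level $j$*. It is *existential* if $Q_j=\exists$. The nodes form a forest in which $z_j(g)$ is the parent of $z_{j+1}(g)$. For a map $v$ on nodes, write

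$$v[g]=\big(v(z_1(g)),\dots,v(z_{d(g)}(g))\big).$$

Associate formulas with each node $z=(j,D)$ and with the bundle:

$$\Phi_z=Q_jx_j\Big(\bigwedge_{g\in D,\ d(g)=j}g^\forall\ \wedge\bigwedge_{z'\text{ child of }z}\Phi_{z'}\Big),\qquad\Phi_B=\bigwedge_{z\text{ of level }1}\Phi_z.$$

For example, let $\theta=\forall x\exists y(g\wedge g')$ with both goals of depth 2. The full bundle gives $\theta$ itself, and one smaller bundle gives $\forall x(\exists y\,g\wedge\exists y\,g')$.

**Lemma 5.** The following implications hold by predicate logic alone. The sentence $\theta$ implies $g^\forall$ for each goal of depth $0$, and implies $\Phi_B$ for the full bundle $B$. If $B'\le B$, then $\Phi_B$ implies $\Phi_{B'}$.

*Proof.* Let $\theta_j=Q_jx_j\dots Q_mx_m\bigwedge_g g$. If $d(g)=j$, then $\theta_{j+1}$ implies $g^\forall$, since its existential quantifiers are vacuous for $g$. Downward induction now shows that $\theta_j$ implies $\Phi_z$ for the level-$j$ node $z$ of the full bundle.

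For the last claim, each node $z'=(j,D')$ of $B'$ determines a node $z=(j,D)$ of $B$ with $D'\subseteq D$. By downward induction, every conjunct under the quantifier of $\Phi_{z'}$ is implied by a conjunct under the quantifier of $\Phi_z$. Hence $\Phi_z$ implies $\Phi_{z'}$. ∎

### 3.2 The satisfiability game

Give each $\theta\in\Theta$ a list of $k+1$ *slots*. A *configuration* consists of a set of depth-0 goals and a possibly empty $\theta$-bundle in each slot of each $\theta$. Configurations are ordered componentwise.

The *threads* of a configuration are its depth-0 goals and the occurrences of goals in its slots. We denote a thread by its goal and leave the slot implicit. Nodes in different slots are distinct.

A configuration is *coherent* if there are a map $r$ from its nodes to $\mathbb N$ and a tuple $\rho\in\mathbb N^{Ag}$ such that:

* **(C1)** $\rho\in\mathrm{Fit}_g(r[g])$ for every thread $g$;
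* **(C2)** $r$ is injective on existential nodes;
* **(C3)** $r(u)<r(z)$ whenever $u$ is a proper ancestor of an existential node $z$.

A coherent configuration has at most $k$ nonempty slots. Indeed, by (C1), each nonempty slot has an existential node $z_{d(g)}(g)$ whose value is $\rho(a)$ for some agent $a$. By (C2), different slots give different agents.

Let $K$ be coherent and let $\lambda$ be a set of propositions. Define $K\oplus\lambda$ by adding all depth-0 goals to $K$ and, for each $\theta\in\lambda\cap\Theta$, putting the full bundle in the first empty slot of $\theta$.

The game starts with the empty configuration $K_{-1}$. Round $n\ge0$ has two steps.

1. Eve chooses a label $\lambda_n$. Put $L_n=K_{n-1}\oplus\lambda_n$.
2. Adam chooses a coherent configuration $K_n\le L_n$.

If $\theta\in\lambda_t$, each goal of $\theta$ *starts* a thread in round $t$. This thread is the goal itself if its depth is 0, and otherwise its occurrence in the newly filled slot. The thread *survives* if it belongs to $K_n$ for all $n\ge t$.

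Eve wins if both of the following hold:

* $\lambda_0\models\hat\varphi$;
* $\lambda_t\lambda_{t+1}\dots\models\psi_g$ whenever a thread $g$ started in round $t$ survives.

### 3.3 From a model to a winning strategy

Fix an honest CGS. In this subsection all histories and strategies start at $s_0$.

For a history $h=s_0\dots s_n$ and $t\le n$, write $h,\bar\sigma\models_t g$ if $\psi_g$ holds at position $t$ of the following path. The path begins with $h$, and afterwards each agent $a$ follows $\sigma_{b_g(a)}$. Extend $\models_t$ to conjunctions and quantifiers as usual.

Truth at $h$ depends only on the values of strategies at $h$ and its extensions. For $n=t$, a sentence holds in this sense exactly when it holds at the state $s_t$.

Let $B$ be a nonempty bundle, and treat the formulas $g^\forall$ as atomic. Consider a subformula $\Psi$ of $\Phi_B$ that lies in the scope of exactly $x_1,\dots,x_j$. For $\bar e\in Ac^j$, define a nonempty family $\mathcal N_\Psi(\bar e)$ of sets of decisions:

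$$\begin{aligned}
\mathcal N_{g^\forall}(\bar e)&=\{\mathrm{Fit}_g(\bar e)\},\\
\mathcal N_{\bigwedge_i\Psi_i}(\bar e)&=\{\textstyle\bigcap_iS_i: S_i\in\mathcal N_{\Psi_i}(\bar e)\text{ for all }i\},\\
\mathcal N_{\exists x\Psi}(\bar e)&=\textstyle\bigcup_{e\in Ac}\mathcal N_\Psi(\bar e,e),\\
\mathcal N_{\forall x\Psi}(\bar e)&=\{\textstyle\bigcup_{e\in Ac}S_e: S_e\in\mathcal N_\Psi(\bar e,e)\text{ for all }e\}.
\end{aligned}$$

The intersection keeps only the decisions that all the goals take together. It may be empty.

Given strategies $\bar\sigma=(\sigma_1,\dots,\sigma_j)$, a *plan for $\Psi$ from $h$* assigns a set $P(h')\in\mathcal N_\Psi(\bar\sigma(h'))$ to every extension $h'$ of $h$, including $h$. A finite or infinite extension of $h$ *follows* $P$ if each step after $h$, from a history $h'$, is made by some decision in $P(h')$.

**Lemma 6.** If $h,\bar\sigma\models_t\Psi$, there is a plan $P$ for $\Psi$ from $h$ such that:

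1. $h',\bar\sigma\models_t\Psi$ for every history $h'$ that follows $P$;
2. every path that follows $P$ satisfies $\psi_g$ at position $t$, for every goal $g$ in $\Psi$.

*Proof.* We use induction on $\Psi$, for all $h$ and $\bar\sigma$.

*Case $\Psi=g^\forall$.* There is only one plan $P$. For any extension $h'$ of $h$, the paths that follow $P$ from $h'$ are exactly the plays of $g$ obtained by choosing strategies for the remaining variables. This is because a path visits each history only once, so those strategies can be defined freely along it. Thus $h',\bar\sigma\models_t\Psi$ says that all these paths satisfy $\psi_g$ at position $t$. Both claims follow.

*Case $\Psi=\bigwedge_i\Psi_i$.* Intersect the plans for the conjuncts pointwise. Anything that follows the intersection follows each of them.

*Case $\Psi=\exists x\Psi'$.* Choose a witness $\sigma$ for $x$ and use the plan for $\Psi'$ under $(\bar\sigma,\sigma)$.

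*Case $\Psi=\forall x\Psi'$.* Call an extension $h'$ of $h$ *bad* if $h',\bar\sigma\not\models_t\Psi$. Consider an auxiliary game starting at $h$. At a bad history, Adam wins at once. At any other history $h'$:

* Adam chooses an action $e$;
* Eve chooses $S\in\mathcal N_{\Psi'}(\bar\sigma(h'),e)$;
* Adam chooses a decision in $S$, which extends the history. He loses if $S$ is empty.

Eve wins an infinite play if its path satisfies all the formulas $\psi_g$ of $\Psi$ at position $t$. This is a parity game, because the history determines the state of a deterministic parity automaton for that condition.

Suppose Adam wins, and fix a positional winning strategy for him. Define a strategy $\sigma$ in the CGS as follows. For each minimal bad history $h'$, choose the values of $\sigma$ on $h'$ and its extensions so that

$$h',(\bar\sigma,\sigma)\not\models_t\Psi'.$$

These sets of extensions are pairwise disjoint, so the choices are compatible. At every other extension of $h$, let $\sigma$ play the action that Adam chooses there.

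Since $h,\bar\sigma\models_t\Psi$, we have $h,(\bar\sigma,\sigma)\models_t\Psi'$. The induction hypothesis gives a plan $P'$ for $\Psi'$. Let Eve answer with $P'(h')$ at each $h'$. This is legal, because Adam has just chosen $\sigma(h')$. The resulting play follows $P'$. By claim 1 for $P'$, it never reaches a minimal bad history. If it is infinite, Eve wins it by claim 2, and if it is finite, Adam is stuck. This contradicts the choice of Adam's strategy.

So Eve has a positional winning strategy. Let $S(h',e)$ be her answer to $e$ at $h'$, and put $P(h')=\bigcup_eS(h',e)$. Choose $P$ arbitrarily at bad histories. Every extension of $h$ that follows $P$ comes from a play consistent with her strategy. This gives both claims. ∎

Coherence ensures that different plans can be followed simultaneously.

**Lemma 7.** Let $K$ be coherent. For each nonempty slot, with bundle $B$, let a set $S\in\mathcal N_{\Phi_B}()$ be given. Then some decision belongs to all these sets, and also to $\mathrm{Fit}_g()$ for every depth-0 thread $g$ of $K$.

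*Proof.* Consider one slot. Unfold the definition of $S\in\mathcal N_{\Phi_B}()$ from the top, fixing one decomposition at each step. At an existential node $z$ of level $j$, the decomposition supplies an action that depends on the actions at the proper ancestors of $z$. Extend this dependence arbitrarily to a function $F_z:Ac^{j-1}\to Ac$.

Say that a map $v$ from nodes to actions *obeys* these functions if, for each existential $z$, the action $v(z)$ is $F_z$ applied to the values of $v$ at the proper ancestors of $z$. For such a map, induction from the leaves gives

$$\bigcap_{g\text{ in }B}\mathrm{Fit}_g(v[g])\subseteq S.\tag{1}$$

Do this for all slots, and take $r,\rho$ witnessing coherence. Define $\mathrm{ev}:\mathbb N\to Ac$ by recursion. If $n=r(z)$ for an existential node $z$ with proper ancestors $u_1,\dots,u_{j-1}$, put

$$\mathrm{ev}(n)=F_z\big(\mathrm{ev}(r(u_1)),\dots,\mathrm{ev}(r(u_{j-1}))\big).$$

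Otherwise choose $\mathrm{ev}(n)$ arbitrarily. The definition is unambiguous by (C2) and well-founded by (C3).

The map $v=\mathrm{ev}\circ r$ obeys all the functions $F_z$. By (C1), the decision $\mathrm{ev}\circ\rho$ belongs to $\mathrm{Fit}_g(v[g])$ for every thread $g$. Now apply (1). ∎

**Proposition 8.** If $\varphi$ is satisfiable, Eve wins the satisfiability game.

*Proof.* Eve builds histories $h_n=s_0\dots s_n$ in the honest CGS and plays the label of $s_n$ in round $n$. She maintains the following invariant:

> If a slot of $L_n$ holds a nonempty bundle $B$ and was last filled in round $t$, then $h_n\models_t\Phi_B$.

For newly filled slots, this follows from honesty and Lemma 5.

Suppose Adam chooses $K_n$. By Lemma 5, the invariant also holds for the bundles of $K_n$. Eve attaches a plan to each nonempty slot of $K_n$. If the slot holds the same bundle as in $K_{n-1}$, she keeps its plan. Otherwise she takes a new plan from $h_n$, using Lemma 6.

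By Lemma 7, some decision $\delta_n$ lies in $P(h_n)$ for all attached plans $P$, and in $\mathrm{Fit}_g()$ for all depth-0 threads of $K_n$. Eve sets $s_{n+1}=tr(s_n,\delta_n)$. Lemma 6(1) preserves the invariant.

Clearly $\lambda_0\models\hat\varphi$. Suppose that a thread $g$ started in round $t$ survives.

If $d(g)=0$, then $h_t\models_t g^\forall$, and $\delta_n\in\mathrm{Fit}_g()$ for all $n\ge t$. Hence $\psi_g$ holds at position $t$.

If $d(g)>0$, its slot is never emptied or refilled. The bundles in that slot form a non-increasing sequence in a finite order, so they stabilize. From then on the path follows a single plan. By Lemma 6(2), $\psi_g$ holds at position $t$. ∎

### 3.4 From a winning strategy to a finite model

Actions will be values of Skolem terms. To use only finitely many, we need a form of the finite quasi-Herbrand property of Bova and Mogavero [4]. We include a direct proof.

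**Lemma 9.** Fix a finite signature with a constant, and finitely many finite systems of term equations. There is a finite algebra $A$ such that each of these systems, if solvable in $A$, is solvable in ground terms.

*Proof.* Let $T$ be the algebra of ground terms. Positions in terms are words over a finite nonempty alphabet of argument indices. For an infinite word $\alpha$, let $\ell_\alpha(t)$ be the length of the longest prefix of $\alpha$ that is a position of $t$. For $N\ge1$, let

$$W_N=\{uv^\omega:|u|\le N,\ 1\le|v|\le N\}.$$

Write $t\approx_Nt'$ if:

* $t$ and $t'$ have the same positions of length at most $N$, carrying the same symbols; and
* $\ell_\alpha(t)\equiv\ell_\alpha(t')\pmod{(N+1)!}$ for all $\alpha\in W_N$.

The value $\ell_{i\alpha}(\mathsf f(t_1,\dots,t_r))$ is $1+\ell_\alpha(t_i)$ if $i\le r$, and $0$ otherwise. The set $W_N$ is finite and closed under deleting the first letter. Hence $\approx_N$ is a congruence of finite index. Moreover ${\approx_{N+1}}\subseteq{\approx_N}$. Since $\alpha\in W_N$ implies $i\alpha\in W_{N+1}$, we also have

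$$\mathsf f(\bar t)\approx_{N+1}\mathsf f(\bar t')\ \Longrightarrow\ t_i\approx_Nt'_i\text{ for all }i.\tag{2}$$

Call a system *approximable* if it is solvable in every quotient $T/{\approx_N}$. Each step of the unification algorithm [10] preserves approximability. For decomposition this follows from (2), and the other steps preserve solutions in every algebra.

The algorithm can fail in two ways. A clash of head symbols is not approximable. Neither is an equation $x=t$ in which $x$ occurs at a nonempty position $p$ of $t$. Under any ground substitution, the values of $\ell_{p^\omega}$ on its two sides differ by exactly $|p|$, so the two sides are not $\approx_N$-equivalent for $N\ge|p|$.

Thus a system with no ground solution has no solution in $T/{\approx_N}$ for all large $N$. Take $A=T/{\approx_N}$ with $N$ large enough for all the given systems. ∎

Use the signature with one constant and, for every possible existential node $z$ of level $j$ in every slot, a symbol $\mathsf f_z$ of arity $j-1$.

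Let $L$ be a configuration, $A$ an algebra, and $\delta\in A^{Ag}$. A *witness at $\delta$* for a thread $g$ of $L$ is a tuple $w\in A^m$ such that

$$\delta=w\circ b_g,\qquad w_j=\mathsf f_{z_j(g)}(w_1,\dots,w_{j-1})\quad\text{for all }j\le d(g)\text{ with }Q_j=\exists.\tag{3}$$

The nodes in (3) are those of $L$.

**Lemma 10.** There is a finite algebra $A$ such that, for every configuration $L$ and every $\delta\in A^{Ag}$, there is a coherent configuration $K=\mathrm{next}(L,\delta)\le L$ with these properties.

* **(a)** Every thread of $L$ with a witness at $\delta$ belongs to $K$.
* **(b)** If $g\sim_jg'$ in a slot of $L$, and these threads have witnesses at $\delta$ that agree in the first $j$ coordinates, then $g\sim_jg'$ in $K$.

*Proof.* Given an algebra and a pair $L,\delta$, form a system of equations with the following unknowns and equations:

* unknowns for the coordinates of $\delta$;
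* for each thread as in (a), a tuple of unknowns satisfying (3);
* for each triple $(g,g',j)$ as in (b), two further tuples that satisfy (3) for $g$ and $g'$ respectively and agree in the first $j$ coordinates.

This system is solvable in the given algebra. It is determined by $L$, a set of threads and a set of triples. So only finitely many systems can arise, independently of the algebra. Choose $A$ by Lemma 9 for all of them.

Now fix $L$ and $\delta\in A^{Ag}$. Their system has a solution in ground terms. Let $\delta^*$ be the decision in that solution.

For a thread $g$ of positive depth, all ground witnesses at $\delta^*$ have the same first $d(g)$ coordinates. Indeed, $w_{d(g)}$ is a specified coordinate of $\delta^*$, and its arguments are $w_1,\dots,w_{d(g)-1}$. Denote these coordinates by $w^g_1,\dots,w^g_{d(g)}$.

Let $K$ have exactly the threads in (a). Put $g\sim_jg'$ in $K$ if this holds in $L$ and $w^g_i=w^{g'}_i$ for all $i\le j$. Then $K\le L$, and (a) and (b) hold.

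For coherence, number the ground terms injectively so that proper subterms get smaller numbers. Give the node $z_j(g)$ of $K$ the number of $w^g_j$, and let $\rho$ consist of the numbers of the coordinates of $\delta^*$. Conditions (C1) and (C3) follow from (3).

For (C2), suppose that two existential nodes of $K$ carry the same term. Its head symbol shows that they come from the same node of $L$. Its arguments show that their earlier coordinates agree. So they are the same node of $K$. ∎

**Proposition 11.** If Eve wins the satisfiability game, $\varphi$ has a finite model.

*Proof.* The arena is finite and the winning condition is ω-regular (see §3.5), so Eve has a finite-memory winning strategy.

Build a CGS whose actions are the elements of $A$. A state records Eve's memory, Adam's last configuration $K$, and the last decision, which is a dummy at the initial state. The label of the state is Eve's next move $\lambda$. A decision $\delta$ acts as Adam's move $\mathrm{next}(K\oplus\lambda,\delta)$. Keep only the reachable states. We show that this finite CGS is honest. Its initial label satisfies $\hat\varphi$.

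Fix a state $s$ labelled $\theta$, and identify the goals of $\theta$ with the threads they start at $s$. For a history $h=q_0\dots q_n$ from $s$, use the following notation:

* $h_i=q_0\dots q_i$;
* $L_i$ is the configuration $K\oplus\lambda$ at $q_i$;
* $\delta_i$ is the decision recorded in $q_{i+1}$.

Suppose that $Q_j=\exists$ and that strategies $\sigma_1,\dots,\sigma_{j-1}$ have been chosen. Call a goal $g$ with $d(g)\ge j$ *$j$-active at $h$* if, for all $i<n$, it is a thread of $L_i$ and has a witness at $\delta_i$ beginning with $\sigma_1(h_i),\dots,\sigma_{j-1}(h_i)$.

We claim that all $j$-active goals at $h$ are threads of $L_n$ and lie in one $\sim_j$-class. For $n=0$ this holds because the bundle is full. Now consider goals that are $j$-active at a one-step extension of $h$. They are $j$-active at $h$, so they lie in one class of $L_n$. Their witnesses at $\delta_n$ agree in the first $j-1$ coordinates, and hence by (3) also in coordinate $j$. By Lemma 10, they lie in one class of $\mathrm{next}(L_n,\delta_n)$. A nonempty slot is not refilled, so the same holds in $L_{n+1}$. This proves the claim.

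If some goal $g$ is $j$-active at $h$, let $z$ be the node $z_j(g)$ of $L_n$ and define

$$\sigma_j(h)=\mathsf f_z\big(\sigma_1(h),\dots,\sigma_{j-1}(h)\big).$$

By the claim, $z$ does not depend on the choice of $g$. If no goal is $j$-active, use a fixed action. The strategy $\sigma_j$ depends only on $\sigma_1,\dots,\sigma_{j-1}$, so it is a legitimate choice for $\exists x_j$.

Let $\sigma_1,\dots,\sigma_m$ result from these existential choices and arbitrary universal choices. Fix a goal $g$ and consider its play $q_0q_1\dots$. We show by induction on $n$ that $g$ is a thread of $L_n$ and that $(\sigma_1(h_n),\dots,\sigma_m(h_n))$ is a witness for it at $\delta_n$.

Assume this for all $i<n$. Then $g$ is a thread of $L_n$, by construction if $n=0$ and by Lemma 10(a) otherwise. It is also $j$-active at $h_n$ for every existential $j\le d(g)$. The definitions of $\sigma_j$ and of the play now give (3).

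Prefix this play with a history from the initial state to $s$. We obtain a play of the satisfiability game that is consistent with Eve's strategy and in which $g$ survives. Hence $\psi_g$ holds on $q_0q_1\dots$. Since $g$ was arbitrary, $s\models\theta$. ∎

### 3.5 Complexity

A configuration has a description of polynomial size, so there are exponentially many configurations. Coherence depends only on the order type of the polynomially many numbers in $r$ and $\rho$, so it can be tested in exponential time.

The winning condition is the LTL formula

$$\hat\varphi\ \wedge\ \mathsf G\bigwedge_{\theta\in\Theta}\ \bigwedge_{c=0}^k\ \bigwedge_{g\in\Gamma_\theta}\big((\mathit{start}_{\theta,c}\wedge\mathsf G\,\mathit{in}_{\theta,c,g})\to\psi_g\big).$$

In round $n$, the letter $\mathit{start}_{\theta,c}$ says that $\theta\in\lambda_n$ and that slot $c$ is used for it. The letter $\mathit{in}_{\theta,c,g}$ says that the corresponding thread belongs to $K_n$.

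This formula has polynomial size. The product of the arena with its deterministic automaton is a parity game with doubly exponentially many positions and exponentially many priorities. It can be solved in doubly exponential time.

Propositions 8 and 11 now give the upper bound and the finite model property. For the lower bound, CTL\* satisfiability is 2EXPTIME-hard [19], and its path quantifiers are one-goal sentences over a single agent. This proves Theorem 1. ∎

## 4. Two disjunctive goals: proof of Theorem 2

Let $\vartheta$ be a sentence of second-order arithmetic, in a relational vocabulary with quantifiers over sets. Let $\mathrm{PA}_2$ be the usual second-order sentence that characterizes the standard model up to isomorphism. We construct a sentence of the required fragment that is satisfiable exactly when $\vartheta$ is true.

### 4.1 Fibred structures

Replace equality by a binary relation symbol $E$. Let $\kappa$ be a prenex first-order sentence saying that $E$ is a congruence with at least two classes. Introduce the *bracket literals*

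$$[x\in Y]:=\forall u\,(E(u,x)\to u\in Y),\qquad[x\notin Y]:=\forall u\,(E(u,x)\to u\notin Y).$$

Put $\mathrm{PA}_2\wedge\vartheta$ in prenex form, with distinct set variables $Y_1,\dots,Y_n$ and a matrix in conjunctive normal form. Replace each membership literal by the corresponding bracket literal, and call the result $\chi_0$. For $1\le l\le n$, put

$$\chi_{2l-1}=\forall Y_l\,\forall x\,\big([x\in Y_l]\vee[x\notin Y_l]\big),$$

$$\chi_{2l}=\forall x\forall y\,\exists Y_l\,\big((E(x,y)\vee[x\in Y_l])\wedge(E(x,y)\vee[y\notin Y_l])\big).$$

A *fibred structure* is a first-order structure with partial functions $\pi_1,\dots,\pi_n$ on its universe, taking values in arbitrary sets. In such a structure, $Y_l$ ranges over the unions of fibres of $\pi_l$.

**Lemma 12.** If $\kappa,\chi_0,\dots,\chi_{2n}$ hold in a fibred structure, then $\vartheta$ is true. If $\vartheta$ is true, they hold in $\mathbb N$ whenever $E$ is equality and each $\pi_l$ is total and injective.

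*Proof.* The second claim is immediate.

For the first, $\chi_{2l-1}$ implies that every fibre of $\pi_l$ is a union of $E$-classes. By $\chi_{2l}$, whenever $x$ and $y$ are inequivalent, some fibre contains $x$ and not $y$. Since there are at least two classes, $\pi_l$ is total and its nonempty fibres are exactly the $E$-classes.

So the set variables range over all sets of classes, and the bracket literals express membership and non-membership. The quotient by $E$ satisfies $\mathrm{PA}_2\wedge\vartheta$ in full second-order semantics. ∎

### 4.2 One membership query suffices

**Lemma 13.** One can compute a tuple $\bar x=(x_0,\dots,x_N)$ of first-order variables and, for each $i$, a sentence

$$\mathbf Q_i\Big(\alpha_i\vee\bigvee_l(\beta^+_{il}\wedge x_0\in Y_l)\vee\bigvee_l(\beta^-_{il}\wedge x_0\notin Y_l)\Big)\tag{4}$$

that is equivalent to $\chi_i$ in all fibred structures satisfying $\kappa$. The prefix $\mathbf Q_i$ quantifies each variable of $\bar x,\bar Y$ once. The formulas $\alpha_i,\beta^\pm_{il}$ are quantifier-free and first-order. For fixed $i$ they are pairwise exclusive, and $E(x_0,x_1)$ implies $\alpha_i$.

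*Proof.* The matrix of $\chi_i$ is a conjunction of clauses made of first-order literals and bracket literals.

A pair $u,u'$ of fresh variables codes a bit, namely the truth value of $E(u,u')$. Under $\kappa$, both values occur. Append to the prefix of $\chi_i$ a universal block whose bits select a clause. Then append an existential block whose bits select a literal $\eta$ of that clause. Use surjective selection maps. The resulting sentence, with matrix "the selected literal $\eta$ holds", is equivalent to $\chi_i$.

Finally append $\forall x_0\forall x_1$, with $x_0,x_1$ fresh. Let $\alpha_i$ say that at least one of the following holds:

* $E(x_0,x_1)$;
* $\eta$ is a true first-order literal;
* $\eta$ is a bracket literal about a variable $x$, and $\neg E(x_0,x)$.

Let $\beta^+_{il}$ say that $\alpha_i$ fails and $\eta$ has the form $[x\in Y_l]$. Define $\beta^-_{il}$ in the same way for $[x\notin Y_l]$.

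For every $x_0$ there is an inequivalent $x_1$. Hence $\forall x_0\forall x_1$ applied to the matrix of (4) is equivalent to $\eta$. Rename variables and append vacuous universal quantifiers to obtain a common tuple $\bar x$. ∎

We take $N$ large enough that $N+1$ bounds all arities and that we can write $\kappa=\mathbf Q\,\mu$, with $\mathbf Q$ quantifying $\bar x$ and $\mu$ quantifier-free.

### 4.3 The Strategy Logic sentence

There are three kinds of agents:

* *element agents* $a_0,\dots,a_N$;
* *set agents* $c_1,\dots,c_n$;
* *marker agents* $m_i^\epsilon$, for $0\le i\le2n$ and $\epsilon\in\{+,-\}$.

We also write $c_0$ for $a_0$. We use the following bindings.

* $\flat(u_0,\dots,u_N)$ sends each $a_j$ to $u_j$, and all other agents to $u_0$.
* $\flat_i^\epsilon$ sends each $a_j$ to $x_j$ and each $c_l$ with $l\ge1$ to $Y_l$. It sends $m_i^\epsilon$ to $x_1$, and all other markers to $x_0$.
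* $\bar y$ and $\bar y'$ are disjoint tuples of distinct variables, one per agent.

The propositions are $\mathit{top}$, $\mathit{ask}_1,\dots,\mathit{ask}_n$ and $p_0,\dots,p_n$, together with $q_R$ for each relation symbol $R$ and $q_\eta$ for each first-order atom $\eta$ in the variables $\bar x$. For a quantifier-free formula $\gamma$, obtain $\gamma^*$ by replacing each atom $\eta$ by $q_\eta$.

For $0\le l\le n$, let $\mathrm{Ctl}_l$ be

$$(\exists\bar y\ \bar y\,\mathsf Xp_l)\wedge(\exists\bar y\ \bar y\,\mathsf X\neg p_l)\wedge\forall z\bar y\bar y'\big(\bar y[c_l\mapsto z]\,\mathsf Xp_l\vee\bar y'[c_l\mapsto z]\,\mathsf X\neg p_l\big).$$

This holds at a state exactly when the next value of $p_l$ depends only on the action of $c_l$, and both values are possible.

Let $\Omega_\vartheta$ be the conjunction of the following sentences.

**(S1)** For each atom $\eta=R(u_1,\dots,u_r)$ in the variables $\bar x$:

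$$\forall\bar x\,\big(\flat(\bar x)\,\mathsf Xq_\eta\leftrightarrow\flat(u_1,\dots,u_r,u_r,\dots,u_r)\,\mathsf Xq_R\big).$$

**(S2)** $\mathbf Q\ \flat(\bar x)\,\mathsf X\mu^*$.

**(S3)** For all $i$ and $\epsilon$, and all $l\ge1$:

$$\forall\bar x\bar Y\big(\flat(\bar x)\,\mathsf X\alpha_i^*\leftrightarrow\flat_i^+\,\mathsf X\mathit{top}\big),\qquad\forall\bar x\bar Y\big(\flat(\bar x)\,\mathsf X(\beta^\epsilon_{il})^*\leftrightarrow\flat_i^\epsilon\,\mathsf X\mathit{ask}_l\big).$$

**(S4)** $\forall\bar y\ \bar y\,\mathsf X\bigwedge_{l=0}^n\mathrm{Ctl}_l$.

**(S5)** For each $l\ge1$:

$$\forall z\bar y\bar y'\Big(\bar y[a_0\mapsto z]\,\mathsf X(\neg\mathit{ask}_l\vee\mathsf Xp_0)\ \vee\ \bar y'[a_0\mapsto z]\,\mathsf X(\neg\mathit{ask}_l\vee\mathsf X\neg p_0)\Big).$$

**(S6)** For each $i$:

$$\mathbf Q_i\Big(\flat_i^+\,\mathsf X\big(\mathit{top}\vee\bigvee_{l\ge1}(\mathit{ask}_l\wedge\mathsf Xp_l)\big)\ \vee\ \flat_i^-\,\mathsf X\bigvee_{l\ge1}(\mathit{ask}_l\wedge\mathsf X\neg p_l)\Big).$$

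All variables are now strategy variables. Since $\neg\flat\mathsf X\gamma$ is equivalent to $\flat\mathsf X\neg\gamma$, each universally quantified equivalence above abbreviates two universally quantified disjunctions of two goals. So $\Omega_\vartheta$ belongs to the fragment of Theorem 2.

### 4.4 Correctness

**Suppose that $\Omega_\vartheta$ has a model.** Define a first-order structure on $Ac$. Declare $R(e_1,\dots,e_r)$ true if the decision $\flat(e_1,\dots,e_r,e_r,\dots,e_r)$ leads from $s_0$ to a state labelled $q_R$. Let a strategy $\sigma$ for a variable $x_j$ represent the element $\sigma(s_0)$. Every element is represented.

By (S1), the goal $\flat(\bar x)\mathsf X\gamma^*$ holds exactly when $\gamma$ holds of the represented elements. By (S2), the structure satisfies $\kappa$.

Consider two decisions at $s_0$ in which $a_0$ plays the same action, and suppose that they lead to states $s,s'$ labelled $\mathit{ask}_l$. Then $s=s'$. Otherwise, by (S4), a single strategy for $a_0$ with that first action could make $p_0$ false after $s_0s$ and true after $s_0s'$. This would falsify (S5).

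We can therefore define a partial function $\pi_l$. Let $\pi_l(e)$ be the unique $\mathit{ask}_l$-state reached from $s_0$ by a decision in which $a_0$ plays $e$, if there is such a state.

Let a strategy $\tau$ for $Y_l$ represent the set of those $e\in\operatorname{dom}\pi_l$ for which the action $\tau(s_0\pi_l(e))$, played by $c_l$ at $\pi_l(e)$, makes $p_l$ true next. By (S4), the represented sets are exactly the unions of fibres of $\pi_l$.

Fix strategies for $\bar x,\bar Y$, and let $e_0$ be the element represented by $x_0$. By (S3), the play of $\flat_i^+$ first reaches a $\mathit{top}$-state exactly when $\alpha_i$ holds. Likewise, the play of $\flat_i^\epsilon$ first reaches an $\mathit{ask}_l$-state exactly when $\beta^\epsilon_{il}$ holds. In that case the state is $\pi_l(e_0)$, and $p_l$ holds next exactly when $e_0$ belongs to the set represented by $Y_l$.

So the matrices of (S6) and (4) have the same truth value. The representations are surjective, so the quantified sentences have the same truth value too. By Lemmas 13 and 12, $\vartheta$ is true.

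**Suppose that $\vartheta$ is true.** Take $Ac=\mathbb N$, with the standard relations and with $E$ as equality.

For a decision at $s_0$, let $\bar e$ be the actions of the element agents. Say that the decision has *mode $(i,\epsilon)$* if $m_i^\epsilon$ is the unique marker whose action differs from $e_0$. Define the successor of $s_0$ as follows.

* If the mode is $(i,\epsilon)$ and $\beta^\epsilon_{il}(\bar e)$ holds for some $l$, go to a state $s_{l,e_0}$ labelled $\{\mathit{ask}_l\}$. The index $l$ is unique by exclusivity. The states $s_{l,e}$ are pairwise distinct.
* If the mode is $(i,\epsilon)$ and there is no such $l$, go to a state labelled $\{\mathit{top}\}$ if $\alpha_i(\bar e)$ holds, and to an unlabelled state otherwise.
* If there is no mode, go to a state labelled by $\mathit{top}$, by each $q_\eta$ with $\eta(\bar e)$ true, and by each $q_R$ with $R(e_0,\dots,e_{r-1})$ true.

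From every successor of $s_0$, a decision $\delta$ leads to a sink labelled $\{p_l:\delta(c_l)\text{ is odd}\}$.

Decisions of the form $\flat(\bar e)$ have no mode, which gives (S1) and (S2).

For (S3), a decision produced by $\flat_i^\epsilon$ has mode $(i,\epsilon)$ if $e_0\ne e_1$, and then the labels are correct by construction. If $e_0=e_1$, it has no mode. In that case $\alpha_i$ holds and every $\beta^\epsilon_{il}$ fails, so the labels are again correct.

Sentence (S4) is immediate. Sentence (S5) holds because an $\mathit{ask}_l$-successor of $s_0$ is determined by the action of $a_0$.

The analysis in the first half of the proof used only (S1)–(S5) to show that (S6) is equivalent to (4), so it applies here. The induced function $\pi_l$ sends $e$ to $s_{l,e}$ wherever it is defined, so it is injective. It is also total. Given $e$, use $i=2l-1$, select the literal $[x\in Y_l]$, and take $x=x_0=e\ne x_1$; then $\beta^+_{il}$ holds. Lemmas 12 and 13 now give (S6).

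**The isomorphism.** We make the reduction injective by adding a tautological conjunct that encodes $\vartheta$. In the other direction, satisfiability for full Strategy Logic is one-one reducible to $\mathrm{Th}_2(\mathbb N)$ [16, Proposition 3.1]. The same follows for every decidable syntactic fragment. By Myhill's isomorphism theorem, the two one-one reductions give a computable isomorphism. This proves Theorem 2. ∎

## 5. The prefix ∃\*∀\*: proof of Theorem 3

**Lemma 14.** For a flattened sentence $\theta=\exists\bar x\forall\bar y\,f(g_1,\dots,g_n)$, one can compute a number $N$ with the following property. Every CGS has sets $A(s)\subseteq Ac$ of size at most $N$, one for each state $s$, such that wherever $\theta$ holds, it has witnesses for $\bar x$ that play in $A(s)$ at every history ending in $s$.

*Proof.* Put $f$ in conjunctive normal form. Let $\mathcal C$ be its set of clauses, viewed as nonempty sets of goals. The letters $I,J$ denote nonempty sets of goals.

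Fix a state $s$ and action tuples $\bar d,\bar e$ for $\bar x,\bar y$. Each goal then determines a successor of $s$. A *part* of $I$ is a pair $(s',J)$, where $J$ is the nonempty set of all goals in $I$ that lead to $s'$.

A *choice* at $s$ consists of a tuple $\bar d$ and, for each successor $s'$, a set $R_{s'}$ of pairs $(I,J)$ with $J\subseteq I$. We require that for all $I$ and $\bar e$, some part $(s',J)$ of $I$ has $(I,J)\in R_{s'}$.

Define a game $H$. In each round, Eve makes a choice at the current state, and Adam picks a successor $s'$. This produces a path and a sequence $R_0,R_1,\dots$ of the selected relations $R_{s'}$. Eve wins if the following holds:

> For every sequence $I_0,I_1,\dots$ with $I_0\in\mathcal C$ and $(I_i,I_{i+1})\in R_i$ for all $i$, the path satisfies $\psi_g$ for some $g\in\bigcap_iI_i$.

This is a monadic second-order property of the sequence of labels and relations, so it is ω-regular. It has a deterministic parity automaton $\mathcal D$ that can be computed from $\theta$ alone.

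*If $s\models\theta$, then Eve wins $H$ from $s$.* Fix witnesses $\bar\sigma$, and consider an auxiliary game on pairs $(h,I)$, where $h$ is a history from $s$. Adam chooses $\bar e$. Eve chooses a part $(s',J)$ of $I$ for $\bar\sigma(h),\bar e$, and play moves to $(hs',J)$.

Give $(h,I)$ the priority reached on $h$ by a deterministic parity automaton for $\bigvee_{g\in I}\psi_g$. The sets $I$ stabilize along every play. So Eve wins exactly when the path satisfies $\psi_g$ for some goal in the final set.

Suppose that Adam has a positional winning strategy from $(s,I_0)$, with $I_0\in\mathcal C$. By induction on length, the plays consistent with it reach each history with at most one set $I$. His moves therefore define strategies $\bar\tau$ for $\bar y$, extended arbitrarily to the remaining histories. Some $g\in I_0$ is true under $\bar\sigma,\bar\tau$. Eve defeats Adam by always choosing the part containing $g$, a contradiction.

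Hence Eve has one positional strategy, defined everywhere, that wins from all $(s,I_0)$ with $I_0\in\mathcal C$. In $H$, at history $h$, she plays $\bar d=\bar\sigma(h)$. She puts $(I,J)$ in $R_{s'}$ if this positional strategy answers some $\bar e$ at $(h,I)$ with $(s',J)$. This is a legal choice. Every sequence $(I_i)$ in the winning condition of $H$ then comes from a play consistent with her auxiliary strategy. So she wins $H$.

*Extracting witnesses with few actions.* In the product of $H$ with $\mathcal D$, fix a positional strategy that wins on Eve's whole winning region. Let $A(s)$ consist of the actions in the tuples $\bar d$ that she chooses at positions $(s,q)$, where $q$ is a state of $\mathcal D$. Then $|A(s)|\le|\bar x|\cdot|\mathcal D|$.

Suppose that $s\models\theta$. Since Adam chooses only successor states, each history from $s$ determines a unique finite play consistent with Eve's strategy. Her tuples therefore define strategies $\bar\sigma$ with values in the required sets.

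Take any strategies $\bar\tau$ for $\bar y$ and any $I_0\in\mathcal C$. Starting from $(s,I_0)$, repeatedly take a part guaranteed by Eve's choice at the current history $h$ for $\bar e=\bar\tau(h)$. This gives a path and a sequence $(I_i)$ as in the winning condition. Every goal in $\bigcap_iI_i$ has this path as its play, and one of them is true because Eve wins. So every clause holds, and $\bar\sigma$ witnesses $\theta$. ∎

Now let $\varphi$ be a satisfiable sentence as in Theorem 3, and take an honest CGS for it. Apply Lemma 14 to every $\theta\in\Theta$ and take unions, adding one action if necessary. We obtain nonempty sets $A(s)$ whose sizes are bounded by a number $N$ computable from $\varphi$.

Choose surjections $\iota_s:\{1,\dots,N\}\to A(s)$. Replace the action set by $\{1,\dots,N\}$, and put

$$tr'(s,\delta)=tr(s,\iota_s\circ\delta).$$

The witnesses from Lemma 14 lift to the new structure. All strategies in the new structure project to strategies in the old one, with the same plays. So the new structure is honest.

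It thus suffices to decide satisfiability with $N$ actions, which is possible by [9]. One can also see this directly. The unravelling of such a CGS is a tree of bounded degree, and its local transition tables can be stored in finitely many labels. Strategies are labellings of this tree by $\{1,\dots,N\}$. So $\varphi$ translates into monadic second-order logic on trees, which is decidable by Rabin's theorem [17]. This proves Theorem 3. ∎

## 6. The classification: proof of Theorem 4

Constant goals $\top$ and $\bot$ are available as $\flat\mathsf X(p\vee\neg p)$ and $\flat\mathsf X(p\wedge\neg p)$.

Every positive formula defines a nonconstant monotone function. Call a set of its variables *minimal true* if it is minimal among the sets whose truth suffices to make the formula true. Substitute a goal $g$ for one variable of a minimal true set, $\top$ for the rest of that set, and $\bot$ elsewhere. The result is equivalent to $g$. Thus every $\mathrm{SL}[\mathcal F]$ expresses single goals.

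**Part 1.** Suppose that $\mathcal F$ is conjunctive. Then $\mathrm{SL}[\mathcal F]$ translates into SL[CG] in polynomial time: a variable belongs to the conjunction equivalent to $f$ exactly when making it alone false falsifies $f$. Theorem 1 gives the upper bound, and the embedding of single goals gives hardness.

Otherwise, some $f\in\mathcal F$ has two distinct minimal true sets $C$ and $C'$. Substitute $\top$ on $C\cap C'$, a goal $g$ on $C\setminus C'$, a goal $g'$ on $C'\setminus C$, and $\bot$ elsewhere. The result is true if either goal is true. It is false if both are false, since $C\cap C'$ is a proper subset of $C$. So it is equivalent to $g\vee g'$.

The reduction of Section 4 can therefore be written in $\mathrm{SL}[\mathcal F]$ without changing any quantifier prefix. The isomorphism follows as in §4.4.

**Part 2.** Theorem 3 covers $\Sigma_1$, $\Pi_1$ and $\Sigma_2$. Every other class contains $\Pi_2$.

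Satisfiability of relational $\forall^*\exists^*$ first-order sentences without equality is undecidable [3]. Given such a sentence $\kappa$, form (S1) and (S2), using only element agents. These sentences have $\Pi_2$ prefixes. As in §4.4, any model of them yields a model of $\kappa$. Conversely, if $\kappa$ is satisfiable, it has a countable model. Use its elements as actions, and label the successors of $s_0$ as in the "no mode" case of §4.4. The resulting CGS satisfies (S1) and (S2). So the $\Pi_2$ fragment is undecidable.

**Part 3.** Countable structures and their strategies can be coded by sets of natural numbers. The truth of a flattened goal is arithmetical in these codes. Hence the truth of a flattened sentence with a $\Sigma_n$ prefix is a $\Sigma^1_n$ property. So is the existence of an honest CGS, because $\Sigma^1_n$ is closed under number quantifiers and existential set quantifiers. Each $\Sigma_n$ fragment therefore lies strictly below $\mathrm{Th}_2(\mathbb N)$.

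For any $j$, fix a formula $\xi(x)$ defining a $\Sigma^1_j$-complete set. Write the statements $\xi(0),\xi(1),\dots$ relationally, using one existential block to describe each numeral. These statements have a bounded number of quantifier blocks, and the reduction of Section 4 adds only boundedly many more. So some $\Sigma_n$ fragment is $\Sigma^1_j$-hard. Since the analytical hierarchy is strict, infinitely many degrees occur. ∎

The upper bound in Part 3 also shows that Theorem 2 needs an unbounded number of agents. With $k$ agents and two goals, a prefix has at most $2k$ non-vacuous quantifiers, so satisfiability stays within a fixed analytical level.

We have not determined the exact complexity of the decidable ∃\*∀\* fragment, or the exact level of each undecidable fragment of bounded alternation.
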